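# A short proof that Dirac operators on cusps are non-parabolic at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballmann, Brüning and Carron proved that a Dirac operator with bounded bundle curvature is non-parabolic at infinity on any manifold with cuspidal ends. This includes complete manifolds of finite volume and pinched negative curvature. We prove their theorem, under the same hypotheses, by integration by parts and the maximum principle. Two supplements treat their companion results on thin ends and on the index.

## 1. The theorem

Let $M^m$ be a complete connected Riemannian manifold and $E\to M$ a Dirac bundle with Dirac operator $D$. Both connections are written $\nabla$. As in [BBC], the curvatures are bounded: $|R|\le C_R$ and $|R^E|\le C_E$.

Following Carron [Ca], $D$ is *non-parabolic at infinity* if there is a compact set $Z$ such that, for every relatively compact open set $\Omega$,
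$$\|\sigma\|_{L^2(\Omega)}\le C_\Omega\|D\sigma\|_{L^2(M)}\qquad\text{for all }\sigma\in C_c^\infty(M\setminus Z,E).$$

The ends of $M$ are *straight* if $M=M_0\cup U_0$, where $M_0$ is compact, the two pieces have common boundary $N$, and the following holds. There is a $C^2$ function $f$ near $U_0$, vanishing on $N$, such that $T=\operatorname{grad}f$ is a unit field whose flow $F_t$ gives a $C^1$ diffeomorphism $[0,\infty)\times N\to U_0$. As in [BBC], we assume $|\nabla T|\le C_W$. Put
$$N_t=f^{-1}(t),\qquad M_t=M\setminus\{f>t\},\qquad \kappa=\operatorname{div}T.$$
Let $g_t$ be the metric of $N_t$, pulled back to $N$ by $F_t$. The ends are *cuspidal* if there are $c,C>0$ with
$$g_t\le Ce^{c(s-t)}g_s\qquad\text{for all sufficiently large }s<t.$$
After shifting $f$, we may assume this for all $0\le s<t$.

If $M$ has finite volume and $-k_2^2\le\sec\le-k_1^2<0$, its ends are cuspidal. The function $f$ comes from Busemann functions, with $C_W=k_2$, $C=1$ and $c=2k_1$ [Eb, HI].

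**Theorem 1.** *Suppose that the ends of $M$ are cuspidal. For every sufficiently large $w$ there is $t_w\geq 0$ such that*
$$\|e^{-wf}\sigma\|\le\frac2w\,\|e^{-wf}D\sigma\|\tag{1}$$
*for all $C^1$ sections $\sigma$ with compact support in $\{f>t_w\}$. Consequently $D$ is non-parabolic at infinity, and its $L^2$-kernel is finite-dimensional. In particular, this holds if $M$ has finite volume and pinched negative curvature.*

### Previous work

Theorem 1 contains the main theorem of [BBC], Theorem 1.7 there, and its general form, Theorem 1.14. Lott [Lo] had earlier proved finite-dimensionality for $L^2$ harmonic forms. For general Dirac bundles, the proof in [BBC] is the only one I know. It has three parts.

1. It writes $D=T(\partial+A_t)$ and shows that the $A_t$ form a Lipschitz family of self-adjoint operators in the sense of [BBC2]. This needs the Riccati equation and a Bochner formula on $C^2$ hypersurfaces.
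2. It finds a large gap in the spectrum of $A_t$. This uses the eigenvalue estimates of [LY] and [BBC3]. The latter rests on Gallot's Sobolev inequality and Moser iteration.
3. It places a weight in the gap, expands $\|(\partial+A_t+w)u\|^2$, and absorbs the term containing $dA_t/dt$.

### What is new

We pair the weighted equation with $Tu$ instead of squaring it. Then we need only an upper bound for the quadratic form of the tangential operator, on each cross section separately. No tangential operator or projection is differentiated in $t$, and the spectrum of $A_t$ plays no role. One application of the maximum principle replaces both eigenvalue estimates.

Sections 2–4 contain the whole proof. They use only textbook analysis and geometry, and no result of [BBC], [BBC2], [BBC3] or [LY].

Several ideas are borrowed. The exponential weight appears in [BBC]. The limiting flat connection comes from [BB]. The splitting into low and high energy, and the smoothing of cross sections, appear in [Lo]. Comparing holonomy with the supremum of a gradient is an idea of [BBC3]. The gradient estimate is of the classical Bernstein type, as in [LY].

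## 2. The weighted estimate

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm on $M$, and add a subscript $t$ for those on $N_t$. Let $\nabla^t$ be the restriction of the connection of $E$ to $N_t$.

In the Bochner formula $D^2=\nabla^*\nabla+\mathcal K$, the curvature term $\mathcal K$ is bounded. Let $a>0$ be any constant with $|\kappa|\le a$ and $|\mathcal K|\le a^2$. Then
$$\|\nabla u\|\le\|Du\|+a\|u\|\qquad(u\in C^1_c(M,E)).\tag{2}$$

**Proposition 2.** *Let the ends be straight. Suppose that for each $t>t_0$ the bundle $E|_{N_t}$ has a continuous connection $\bar\nabla$ such that all $C^1$ sections $u$ over $N_t$ satisfy*
$$|\nabla^tu-\bar\nabla u|\le a|u|,\tag{A}$$
$$\|u-Pu\|_t\le\delta\|\bar\nabla u\|_t.\tag{B}$$
*Here $P$ is the orthogonal projection of $L^2(N_t,E)$ onto the $\bar\nabla$-parallel sections. If*
$$8ma\le w\le\frac1{16m\delta},$$
*then (1) holds for all $\sigma\in C^1_c(\{f>t_0\},E)$.*

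*Proof.* In a local orthonormal frame $T,X_2,\dots,X_m$,
$$D=T(\nabla_T+B),\qquad Bu=\sum_{i\ge2}X_iT\nabla_{X_i}u.$$
Clearly $|Bu|\le m|\nabla^tu|$.

The operator $B$ is symmetric on $C^1$ sections over $N_t$. Indeed, the $1$-form $X\mapsto\langle XTu,v\rangle$ on $N_t$ has divergence $\langle Bu,v\rangle-\langle u,Bv\rangle$. The terms in which $X$ or $T$ is differentiated cancel, because $\kappa+\sum_iX_i\cdot\nabla_{X_i}T=0$ in the Clifford algebra. Hence
$$(Bu,u)_t=(u,BPu)_t+(Bu,u-Pu)_t.$$
By (A), $|BPu|\le ma|Pu|$. Applying (B) and (A) to the second term gives
$$|(Bu,u)_t|\le ma\|u\|_t^2+m\delta\,\|\nabla^t u\|_t\big(\|\nabla^t u\|_t+a\|u\|_t\big).\tag{3}$$
Neither $P$ nor $\bar\nabla$ occurs in (3), so their dependence on $t$ is irrelevant.

Now let $\sigma\neq0$, and put
$$u=e^{-wf}\sigma,\qquad h=e^{-wf}D\sigma=Du+wTu=T(\nabla_T+B+w)u.$$
Normalize $\|u\|=1$, and suppose for a contradiction that $\|h\|<w/2$. By (2),
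$$\|\nabla u\|+a\le\tfrac32w+2a\le2w.$$
Integrating (3) in $t$ and using Cauchy–Schwarz, we get $|(Bu,u)|\le ma+4m\delta w^2$.

The divergence theorem gives $\operatorname{Re}(\nabla_Tu,u)=-\frac12\int\kappa|u|^2$. Pairing $h$ with $Tu$ therefore yields
$$
\begin{aligned}
w&=\operatorname{Re}(h,Tu)+\frac12\int\kappa|u|^2-(Bu,u)\\
&\le\frac w2+\frac a2+ma+4m\delta w^2
\le\Big(\frac12+\frac1{16}+\frac18+\frac14\Big)w<w.
\end{aligned}
$$
This is a contradiction. ∎

## 3. A Poincaré inequality for flat bundles

We deduce (B) from its analogue in the supremum norm, which involves lengths but not volumes. Call a continuous connection *flat* if it has local $C^1$ parallel frames. Put $K=m(C_R+2C_W^2)+1$.

**Lemma 3.** *Let $\Sigma$ be a component of $N_t$, and let $\bar\nabla$ be a flat Hermitian connection on $E|_\Sigma$. Suppose that for every $C^1$ section $u$ there is a parallel section $s$ with*
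$$\sup|u-s|\le\ell\,\sup|\bar\nabla u|.\tag{4}$$
*If $16K\ell^2<1$, then (B) holds on $\Sigma$ with $\delta=6\ell$.*

*Proof.* First let $\Sigma$ be smooth. The parallel frames make $E|_\Sigma$ a smooth flat bundle, and the Gauss equation gives $\operatorname{Ric}_\Sigma\ge-K$. It suffices to show that every positive eigenvalue $\lambda$ of $\bar\nabla^*\bar\nabla$ is at least $(6\ell)^{-2}$.

Let $u$ be an eigensection for $\lambda$. In a parallel orthonormal frame its components satisfy $\Delta u_i=-\lambda u_i$, where $\Delta=\operatorname{div}\operatorname{grad}$. By Bochner's formula for functions,
$$\tfrac12\Delta|u|^2=|\bar\nabla u|^2-\lambda|u|^2,\qquad \tfrac12\Delta|\bar\nabla u|^2\ge-(\lambda+K)|\bar\nabla u|^2.$$
So $G=|\bar\nabla u|^2+2(\lambda+K)|u|^2$ satisfies
$$\tfrac12\Delta G\ge(\lambda+K)\big(|\bar\nabla u|^2-2\lambda|u|^2\big).$$
At a maximum of $G$ we thus have $|\bar\nabla u|^2\le2\lambda|u|^2$. Hence
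$$\sup|\bar\nabla u|^2\le\sup G\le(4\lambda+2K)\sup|u|^2.\tag{5}$$

Take $s$ as in (4). Since $u\perp s$, we have $\|s\|_{L^2}\le\|u-s\|_{L^2}$. As $|s|$ is constant, $|s|\le\sup|u-s|$. Thus $\sup|u|\le2\ell\sup|\bar\nabla u|$, and (5) gives
$$1\le16\ell^2\lambda+8K\ell^2.$$
Therefore $\lambda\ge1/(32\ell^2)\ge(6\ell)^{-2}$.

If $\Sigma$ is only $C^2$, approximate $f$ near $\Sigma$ by smooth functions in the $C^2$ topology. Their level sets $\Sigma'$ eventually satisfy $\operatorname{Ric}\ge-K$. The flow lines of $T$ give $C^1$ diffeomorphisms $\Sigma'\to\Sigma$ with bi-Lipschitz constants tending to $1$. Pull the flat bundle back to $\Sigma'$, where (4) holds with constants $\ell'\to\ell$. The smooth case gives
$$\min_{s\text{ parallel}}\|u-s\|_{L^2(\Sigma')}\le6\ell'\|\bar\nabla u\|_{L^2(\Sigma')},$$
and this inequality passes to the limit. ∎

## 4. Proof of Theorem 1

**Condition (A).** Identify $E|_{N_t}$ with $E|_N$ by parallel transport along the flow lines. The $\nabla^t$ become continuous Hermitian connections on one bundle, and the definition of curvature gives
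$$\frac d{dt}\nabla^t_X=R^E(T,F_{t*}X)\qquad(X\in TN).\tag{6}$$
The $C^1$ regularity of $F$ suffices here. The flow lines are geodesics, so $F_t$ is the composition of the $C^1$ map $T:N\to TM$ with $v\mapsto\exp(tv)$. The identity holds for the latter smooth family of maps, and it pulls back under $T$.

The cusp condition gives $\int_t^\infty|F_{s*}X|\,ds\le(2\sqrt C/c)|X|_{g_t}$. Hence $\nabla^t$ converges uniformly to a continuous Hermitian connection $\bar\nabla$, with
$$|\nabla^t_X-\bar\nabla_X|\le(2C_E\sqrt C/c)\,|X|_{g_t}.$$
After enlarging $a$ once, (A) holds for all $t$.

The connection $\bar\nabla$ is flat. Indeed, let a loop in $N$ bound a piecewise $C^1$ disc. Its $\nabla^t$-holonomy differs from the identity by at most $C_E$ times the $g_t$-area of the disc, and this area tends to $0$. So $\bar\nabla$-parallel transport is locally independent of the path, which gives local $C^1$ parallel frames.

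**Condition (B).** Work on one of the finitely many components of $N$. Fix a point $x$ and loops $\gamma_1,\dots,\gamma_k$ at $x$ that generate the fundamental group. Let $H_i$ be their $\bar\nabla$-holonomies.

The kernel $V$ of the linear map $v\mapsto(H_iv-v)_i$ on $E_x$ consists of the values of the parallel sections. Since $E_x$ is finite-dimensional, there is a constant $\beta$ with
$$\operatorname{dist}(v,V)\le\beta\max_i|H_iv-v|\qquad(v\in E_x).$$
None of these data depends on $t$.

Given a section $u$, let $s$ be the parallel section for which $s(x)$ is closest to $u(x)$. Integration along $\gamma_i$ gives
$$|H_iu(x)-u(x)|\le\operatorname{length}_{g_t}(\gamma_i)\,\sup|\bar\nabla u|_{g_t}.$$
Integrating also along paths from $x$, we obtain (4) on $N_t$ with
$$\ell=\operatorname{diam}_{g_t}+\beta\max_i\operatorname{length}_{g_t}(\gamma_i)=O(e^{-ct/2}).$$
By Lemma 3, (B) holds with any prescribed $\delta>0$ once $t$ is large.

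**Conclusion.** Given $w\ge8ma$, take $\delta=1/(16mw)$. Proposition 2 gives (1). The weight $e^{-wf}$ is at most $1$ on the ends and has a positive lower bound on each compact part of them. So (1) implies non-parabolicity, with $Z=M_{t_w}$.

Finally, let $\sigma\in L^2$ satisfy $D\sigma=0$. Put $r=t_w+1$. Choose a cutoff $\chi=\chi(f)$ that vanishes near $M_{t_w}$ and equals $1$ outside $M_r$. Choose $\rho\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Applying (1) to $\rho(f/k)\chi\sigma$ and letting $k\to\infty$ gives
$$\|e^{-wf}\chi\sigma\|\le C_1\|\sigma\|_{L^2(M_r)}.$$
Thus $\sigma$ is determined by its restriction to $M_r$. Together with the interior elliptic estimate, the same inequality gives
$$\|\sigma\|_{H^1(M_r)}\le C_2\|\sigma\|_{L^2(M_{r+1})}\le C_3\|\sigma\|_{L^2(M_r)}.$$
By Rellich's theorem, the $L^2$-kernel is finite-dimensional. ∎

The constant $2/w$ in (1) can be made arbitrarily small. So non-parabolicity and finiteness of the $L^2$-kernel persist when any bounded endomorphism, symmetric or not, is added to $D$.

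## 5. First supplement: thin ends

Proposition 2 and Lemma 3 also apply in the setting of [BBC, Theorem 1.13].

**Theorem 4.** *Let $E$, with its connection, be associated to $M$ by a unitary representation $\pi$ of $\mathrm O(m)$, $\mathrm{SO}(m)$ or $\mathrm{Spin}(m)$. There is $\varepsilon=\varepsilon(m,C_R,C_W,\pi)>0$ with the following property. If the ends are straight and all components of $N_t$ have diameter at most $\varepsilon$ for large $t$, then $D$ is non-parabolic at infinity.*

The statement in [BBC] does not display the dependence on $\pi$, although the constants in its proof depend on the type of $E$. I do not claim uniformity in $\pi$.

Like [BBC], we use the following result of Gromov and Ruh ([BK, Chapters 2–3], [Ru, §4]). There is $q=q(m)$ such that the following holds for each $\theta>0$. Let $Y^m$ be closed and connected, of diameter $d$, with $d^2\sup|\sec|$ small enough in terms of $m$ and $\theta$. Then $TY$ has a flat metric connection within $\theta/d$ of the Levi-Civita connection, with holonomy group of order at most $q$.

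*Proof.* Let $\Sigma$ be a component of $N_t$, smooth at first. Let $Y=\Sigma\times S^1$, where the circle has diameter $\varepsilon$. Then $\varepsilon\le d\le2\varepsilon$ and $|\sec_Y|\le K$, so the quoted result applies for small $\varepsilon$.

Restrict the flat connection to $TY|_\Sigma=T\Sigma\oplus\mathbb R=TM|_\Sigma$. It is within $\theta/\varepsilon+C_W$ of $\nabla$. If $\Sigma$ is only $C^2$, make this construction on a smooth approximation and transport it to $\Sigma$ along the flow lines. By (6), the additional error is arbitrarily small.

The induced flat connection on $E|_\Sigma$ has holonomy of order at most $2q$. Condition (A) and the requirements on $a$ hold with
$$a=C_4(1+\theta/\varepsilon),\qquad C_4=C_4(m,C_R,C_W,\pi).$$
The holonomy cover has at most $2q$ sheets, hence diameter at most $4q\varepsilon$. On it a section $u$ becomes an equivariant vector-valued function. Its mean is an invariant vector, and so defines a parallel section $s$. This proves (4) with $\ell=4q\varepsilon$.

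For small $\varepsilon$, Lemma 3 gives (B) with $\delta=24q\varepsilon$. Choose first $\theta$ and then $\varepsilon$ so small that
$$a\delta=24qC_4(\varepsilon+\theta)\le1/(128m^2).$$
Then Proposition 2 applies with $w=8ma$. ∎

## 6. Second supplement: the index formulas

We recover [BBC, Theorems 1.19 and 1.21] from (A), (B) and standard index theory on manifolds with boundary. We do not revisit the general relative index statement (Theorem 1.17 there) or the explicit evaluation of $\eta$-invariants.

Let $m$ be even, $E=E^+\oplus E^-$ graded, $f$ smooth and the ends cuspidal. Put $A_t=B-\kappa/2$. This operator anticommutes with $T$, and $D=T(\partial_t+\kappa/2+A_t)$. Assume:

**(H)** The function $\kappa$ is locally constant on each $N_t$, and $A_t$ restricts to an endomorphism $A^{\rm le}$ of $\ker\bar\nabla$ that is independent of $t$.

Let $A^{\rm he}_t$ be the restriction of $A_t$ to the orthogonal complement of $\ker\bar\nabla$.

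The twisted associated bundles over homogeneous cusps in [BBC] satisfy (H). In a left-invariant frame their connection form is constant and vanishes on $T$. So $\bar\nabla$ is the trivial connection in that frame, $\kappa$ is constant on each end, and $A_t$ acts on constant sections by a fixed matrix.

A solution of $D\sigma=0$ is *extended* if it is an $L^2_{\rm loc}$ limit of sections $\sigma_k\in C_c^\infty$ with $\|D\sigma_k\|\to0$. Let $n^\pm$ and $n^\pm+h^\pm$ be the dimensions of the spaces of $L^2$ solutions and extended solutions in $E^\pm$. Then $\operatorname{ind}_{L^2}D^+=n^+-n^-$ and $\operatorname{ind}D^+_{\rm ext}=n^++h^+-n^-$.

**Theorem 5.** *Assume (H), and let $\omega$ be the index form of $D^+$. Then*
$$\operatorname{ind}D^+_{\rm ext}=\int_M\omega+\frac12\Big(\lim_{t\to\infty}\eta(A_t^{\rm he,+})+\eta(A^{\rm le,+})+\dim\ker A^{\rm le,+}\Big).$$
*The limit exists for each end separately. Replacing $\dim\ker A^{\rm le,+}$ by $h^--h^+$ gives $\operatorname{ind}_{L^2}D^+$. The operator $D^+$ is Fredholm if and only if $\ker A^{\rm le,+}=0$.*

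*Proof.* **Splitting.** The volume density $j$ of $g_t$ relative to $g_0$ is locally constant on $N$, so $P$ is independent of $t$. Since $[\nabla_X^t,T]=\nabla_{F_{t*}X}T\to0$, multiplication by $T$ is $\bar\nabla$-parallel. Thus $P$ commutes with $T$, $A_t$ and $D$. On the low part $y=j^{1/2}P\sigma$, the operator $D$ becomes $T(\partial_t+A^{\rm le})$.

For the high part, take $r$ large and work on $U=\{f\ge r\}$. We claim that for $v\in H^1_{\rm loc}(U)$ with $v,Dv\in L^2$,
$$\|v\|\le\|Dv\|\qquad\text{if }Pv=0\text{ and }(A_rv,v)_r\le0.\tag{7}$$
Cutoffs reduce this to compact support. The Bochner formula with boundary and the divergence theorem give
$$\|\nabla v\|^2+(\mathcal Kv,v)=\|Dv\|^2+(Bv,v)_r,\qquad \|v\|_r^2\le2\|v\|\|\nabla v\|+a\|v\|^2.$$
Since $(Bv,v)_r\le\frac a2\|v\|_r^2$, we get $\|\nabla v\|\le\|Dv\|+3a\|v\|$. By (A) and (B), $\|v\|\le\delta(\|Dv\|+4a\|v\|)$, where $\delta\to0$ as $r\to\infty$. This proves (7).

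**Weights.** Fix $0<\mu<1$ smaller than the modulus of every nonzero eigenvalue of $A^{\rm le}$. We claim that a solution $\sigma$ lies in $L^2$ exactly when $e^{\mu f}\sigma\in L^2(U)$, and is extended exactly when $e^{-\mu f}\sigma\in L^2(U)$.

Its low part is $y=e^{-tA^{\rm le}}y_0$. Put $v=\chi(1-P)\sigma$, where $\chi=\chi(f)$ vanishes near $M_r$ and equals $1$ near infinity. Then $Dv$ has compact support. If $e^{-\mu f}v\in L^2$, apply (7) to $e^\psi v$ with $\psi=\mu\min(f,k-f)$. This gives
$$(1-\mu)\|e^\psi v\|\le\|e^\psi Dv\|.$$
Letting $k\to\infty$ shows $e^{\mu f}v\in L^2$. The first equivalence follows.

If $e^{-\mu f}\sigma\in L^2(U)$, then $v\in L^2$ and $y$ is bounded. The cutoffs $\rho(f/k)\sigma$ then show that $\sigma$ is extended.

Conversely, let $\sigma_k$ approximate an extended solution, so that $\|D(\chi\sigma_k)\|$ is bounded. Apply (7) to the high part of $\chi\sigma_k$. Apply the identity $\|z'+A^{\rm le}z\|^2=\|z'\|^2+\|A^{\rm le}z\|^2$ to its low part $z$. In the limit, $v\in L^2$ and $A^{\rm le}y\in L^2$. Hence $y$ is bounded, and the second equivalence follows.

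**Cutting.** Choose a smooth $\phi=\phi(f)$ that vanishes near $M_r$, with $0\le\phi'\le\mu$ and $\phi'=\mu$ near infinity. Put $L=e^{-\phi}D^+e^\phi$.

By (7) and the invertibility of $A^{\rm le}\pm\mu$, both $L$ and $L^*$ are bounded below on sections compactly supported outside a compact set. Under this condition, the splitting theorem [BäB, Theorem 8.17] says that $L$ is Fredholm and
$$\operatorname{ind}L=\operatorname{ind}(L|_{M_r};\,A_r\ge0)+\operatorname{ind}(L|_U;\,A_r<0).$$
The inequalities indicate the spectral subspaces in which the boundary values lie. By the two equivalences, $\operatorname{ind}L=\operatorname{ind}D^+_{\rm ext}$.

The problem on $U$ and its adjoint, whose boundary condition is $A_r\le0$, both have zero kernel. Indeed, high parts vanish by (7), since $\mu<1$. Nonzero low parts $e^{\mp\phi-(t-r)A^{\rm le}}y(r)$ grow exponentially.

The Atiyah–Patodi–Singer theorem on $M_r$, in the form for non-product boundaries [APS, Gi], now gives
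$$\operatorname{ind}D^+_{\rm ext}=\int_{M_r}\omega+\int_{N_r}\tau+\frac12\big(\eta(A_r^+)+\dim\ker A_r^+\big).$$
Here $\omega$ and $\tau$ are universal polynomials in the curvatures and the second fundamental form, so they are bounded. Also $\operatorname{vol}M<\infty$ and $\operatorname{vol}N_r\to0$.

The Bochner formula on $N_r$ gives $\|\nabla^rv\|_r\le\|A_rv\|_r+C_5\|v\|_r$, with $C_5$ independent of $r$. By (A) and (B), $\ker A_r^{\rm he}=0$ for large $r$. Letting $r\to\infty$, which can be done on each end independently, proves the formula.

Adding the formulas for $D^+$ and $D^-$ gives $h^++h^-=\dim\ker A^{\rm le,+}$, and hence the $L^2$-index formula. Finally, by (7), the operators $D^\pm$ are bounded below near infinity exactly when $\partial_t+A^{\rm le,\pm}$ are. This happens exactly when $\ker A^{\rm le,+}=0$, which is the Fredholm criterion. ∎
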